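# Alternating-Sign Triangles and Doubled Groves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the alternating-sign triangles of the cube recurrence, and the multisets of edges obtained by superimposing two of its groves, answering two questions of Carroll and Speyer. Both answers follow from a theorem of Hall type. A plane hypergraph has a spanning forest with a prescribed number of edges in each hyperedge, and with any prescribed noncrossing pattern of boundary connections, exactly when the obvious counting conditions hold. The proof uses height functions with values in a lattice built from the boundary connections. We also give a condensation bijection for groves on an arbitrary plane graph.

## 1. Introduction

The *cube recurrence*

$$f_{i,j,k}f_{i-1,j-1,k-1}=f_{i-1,j,k}f_{i,j-1,k-1}+f_{i,j-1,k}f_{i-1,j,k-1}+f_{i,j,k-1}f_{i-1,j-1,k}$$

was introduced by Propp [16] as a companion to the octahedron recurrence. Carroll and Speyer [1] showed that the terms of its Laurent polynomials correspond to *groves*, which are spanning forests whose trees join the boundary vertices in a prescribed way. Groves thus play the part that perfect matchings play for the octahedron recurrence. However, two basic features of matchings have lacked a counterpart.

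First, the exponents in the octahedron recurrence form alternating-sign matrices [17], and these are the integer solutions of a system of linear inequalities. The exponents in the cube recurrence form *alternating-sign triangles*, and Carroll and Speyer asked for a description of them. Nguyen [12] proved a conjecture of Glick describing the triangles with no entry $-1$, and in [13] proved a connectivity theorem. To our knowledge the general question has remained open.

Second, the union of two matchings is easy to recognize and to take apart, which is the basis of Kuo's graphical condensation [8]. Carroll and Speyer asked how to recognize the union of two groves, how to decompose it, and whether the cube recurrence can be proved by condensation. Gao, Lam and Xu [3] have since developed an algebraic theory of double groves, and we will use their reduction moves for the last of these questions.

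Our main result, Theorem 1, concerns any plane hypergraph and any noncrossing boundary partition. It says that a grove with prescribed numbers of edges in the hyperedges exists unless some set of vertices is asked to carry too many edges. From it we deduce the description of alternating-sign triangles (Theorem 2). We also deduce a version with boundary connections of the Tutte–Nash-Williams theorem on two spanning trees [11, 21], which describes doubled groves (Theorem 3). Theorem 4 supplies the condensation bijection.

Theorem 1 combines two classical kinds of result. When all boundary vertices are to be connected together, its inequalities are those for the hypertrees of Postnikov [15] and Kálmán [4], which go back to Lovász [10]. The last step of our proof adapts the matching argument used there. When no edge counts are prescribed, the existence of disjoint trees in a disc is decided by the cut conditions of Robertson and Seymour [18].

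The idea of taking an extremal height function is Thurston's [20], and Schrijver [19] used noncommutative potentials on faces to find disjoint paths. Kenyon [5] described large groves by measured foliations. For partitions into pairs, Theorem 1 is also close in spirit to Lam's results on vanishing on positroid varieties [9], which we do not use.

## 2. The recurrence

Let $\Delta_n$ be the triangular grid on the points $(i,j,k)\in\mathbb Z_{\ge0}^3$ with $i+j+k=n$. For nonnegative $i,j,k$ with $i+j+k=n-1$, let

$$t_{i,j,k}=\{(i+1,j,k),\ (i,j+1,k),\ (i,j,k+1)\}.$$

Every edge of $\Delta_n$ is a side of exactly one of these triangles.

Define a partition $\sigma_n$ of the boundary vertices. Each corner is a block by itself. For $0<s<n/2$, the two boundary vertices at distance $s$ from a given corner form a block. If $n$ is even, the three midpoints of the sides form a block. A *standard grove of order $n$* is a spanning forest of $\Delta_n$ whose trees meet the boundary exactly in the blocks of $\sigma_n$.

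Run the cube recurrence from formal variables $x_{i,j,k}$ on the three levels $-n-1\le i+j+k\le -n+1$. The terms of $f_{0,0,0}$ are in bijection with the standard groves of order $n$. In the term of a grove $F$, the variable $x_{-i,-j,-k}$ on the top level has exponent

$$a_t=1-\#\{\text{sides of } t \text{ belonging to } F\},\qquad t=t_{i,j,k}$$

(see [1] and [14, §1.2]). The arrays $(a_t)$ that arise in this way are the *alternating-sign triangles of order $n$*. They are unrelated to the objects of the same name studied by Ayyer, Behrend and Fischer. Many groves can give the same array, since an entry $0$ does not say which side of its triangle is used.

## 3. Groves

A *plane hypergraph* consists of a finite set $V$, a finite family of nonempty subsets of $V$ called *hyperedges*, and a drawing of the vertex–hyperedge incidence graph in a closed disc without crossings. The drawing meets the boundary circle exactly in the *terminals* $b_1,\dots,b_m\in V$, listed counterclockwise, with $m\ge1$. It gives a cyclic order to the vertices of each hyperedge.

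A *resolution* is a choice of a noncrossing partition of each hyperedge $t$. Its *rank* at $t$ is $|t|$ minus the number of parts. Replacing each part by a path through its vertices produces a plane graph on $V$, in which the number of edges coming from $t$ is the rank at $t$.

Let $\sigma$ be a noncrossing partition of the terminals, with $|\sigma|$ blocks. A resolution is a *$\sigma$-grove* if its graph is a forest, every tree contains a terminal, and the sets of terminals of the trees are the blocks of $\sigma$. An ordinary plane graph is the case in which the hyperedges have two elements, and a resolution is then a spanning subgraph.

For nonempty $S\subseteq V$ and numbers $r_t$ attached to the hyperedges, put

$$\lambda_\sigma(S)=\max\bigl(1,\ \#\{\text{blocks of }\sigma\text{ meeting }S\}\bigr),\qquad r(S)=\sum_{t\subseteq S}r_t .$$

**Theorem 1.** *Let $\sigma$ be a noncrossing partition of the terminals of a plane hypergraph, and let $r_t$ be nonnegative integers. There is a $\sigma$-grove of rank $r_t$ at every hyperedge $t$ if and only if*

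$$r(V)=|V|-|\sigma|\qquad\text{and}\qquad r(S)\le |S|-\lambda_\sigma(S)\quad\text{for all nonempty }S\subseteq V. \tag{1}$$

*One can decide this, and find such a grove, in polynomial time.*

Necessity is immediate. In a $\sigma$-grove, the hyperedges inside $S$ give a forest on $S$ with $r(S)$ edges and at least $\lambda_\sigma(S)$ components. We prove sufficiency in Section 6, after giving the applications.

The noncrossing hypothesis cannot be dropped. Take four terminals and the hyperedges $\{b_1,b_2,b_3\}$ and $\{b_1,b_3,b_4\}$, each of rank $1$. The partition $b_1b_3\,|\,b_2b_4$ satisfies (1), but no resolution realizes it.

## 4. Some consequences

We begin with the triangles.

**Theorem 2.** *An array $(a_t)$ with entries in $\{-1,0,1\}$ is an alternating-sign triangle of order $n$ if and only if its entries sum to $\lceil n/2\rceil$ and*

$$\sum_{t\subseteq S}(1-a_t)\le |S|-\lambda_{\sigma_n}(S)$$

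*for every nonempty set $S$ of vertices of $\Delta_n$. This can be tested, and a grove with the given exponents can be found, in polynomial time.*

**Proof:** Regard $\Delta_n$ as a plane hypergraph whose hyperedges are the $n(n+1)/2$ triangles $t_{i,j,k}$. A partition of a triangle of rank $0$, $1$ or $2$ is realized by that many of its sides. So $(a_t)$ is an alternating-sign triangle exactly when there is a $\sigma_n$-grove with ranks $1-a_t$. Since $|V|-|\sigma_n|=\lfloor n^2/2\rfloor$, the equation in (1) says that $\sum a_t=\lceil n/2\rceil$. Now apply Theorem 1. □

For example, take $S=\{(i,j,k): i\ge s\}$ with $1\le s\le n/2$. The inequality says that the entries in the $s$ rows along one side sum to at most $s$. For arrays without $-1$'s, this is one of the conditions in [12].

Since the conditions are linear, every integer point in the convex hull of the alternating-sign triangles is again an alternating-sign triangle. In other words, $f_{0,0,0}$, viewed as a Laurent polynomial in the top-level variables, has a term at every lattice point of its Newton polytope.

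We turn to doubled groves. Replace each terminal $b_i$ by two consecutive points $b_i^-,b_i^+$, and place $\sigma$ on the points $b_i^-$. The *Kreweras complement* $\sigma'$ is the coarsest partition of the points $b_i^+$ for which $\sigma\cup\sigma'$ is noncrossing [7]. We also regard $\sigma'$ as a partition of the terminals.

The blocks of $\sigma$ and of $\sigma'$ are the two colour classes of a tree with $m$ edges, in which neighbouring blocks are adjacent. Hence $|\sigma|+|\sigma'|=m+1$. Also, any two blocks of one partition are separated by a pair of points from a single block of the other.

We will see in Section 5 that the two groves superimposed on the left side of the cube recurrence have partitions $\sigma_n$ and $\sigma_n'$.

**Theorem 3.** *Let $G=(V,E)$ be a plane multigraph with $m$ terminals, and let $\sigma$ be any noncrossing partition of them. Write $e(S)$ for the number of edges with both ends in $S$. Then $E$ is the disjoint union of a $\sigma$-grove and a $\sigma'$-grove if and only if*

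$$|E|=2|V|-m-1\qquad\text{and}\qquad e(S)\le 2|S|-\lambda_\sigma(S)-\lambda_{\sigma'}(S)\quad\text{for all nonempty }S\subseteq V. \tag{2}$$

*Such a decomposition can be found in polynomial time.*

**Proof:** Necessity follows by adding the conditions (1) for the two groves. Assume (2). Taking $S=\{v\}$ and $S=V-v$ shows that $G$ has no loops and that every nonterminal vertex has degree at least $2$.

We construct a plane hypergraph. Its vertices are the $2|E|$ ends of edges of $G$, together with the terminals $b_i^\pm$. It has two kinds of hyperedge.

- Each edge of $G$ gives a hyperedge on its two ends, of rank $1$.
- Each vertex $v$ of $G$ gives a hyperedge $t_v$ of rank $|t_v|-2$. It consists of the ends at $v$, and also of $b_i^-,b_i^+$ if $v=b_i$.

We check (1) for the partition $\sigma\cup\sigma'$. Given a nonempty set $W$ of vertices of the hypergraph, let $S=\{v:t_v\subseteq W\}$ and $R=W-\bigcup_{v\in S}t_v$. Let $q$ count the edges of $G$ having both ends in $W$ and at least one end in $R$. Then

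$$|W|-r(W)=2|S|-e(S)+|R|-q .$$

For the whole vertex set this is $m+1$, as required. In general, $|R|-q$ is at least the number of terminals in $R$. So if $S\ne\emptyset$, the inequality in (1) follows from (2). If $S=\emptyset$, then each of the $q$ edges has both ends in $R$, so we also have $|R|-q\ge1$, and (1) holds again.

Theorem 1 now gives a $(\sigma\cup\sigma')$-grove. It uses every edge of $G$, and it divides each $t_v$ into two parts, which we call the *halves* of $v$. Colour a tree red if its block belongs to $\sigma$, and blue otherwise.

The halves of $v$ cannot lie in two different trees of the same colour. Indeed, a path in a tree of the other colour would separate those two trees. That path does not enter $t_v$, so it could not separate the two halves.

Thus each vertex is either *inner*, with both halves in one tree, or *mixed*, with one red half and one blue half. Every terminal is mixed. For a tree $T$, let $G_T$ be the connected subgraph of $G$ formed by the edges of $G$ used in $T$ and the vertices having a half in $T$. If it has $\mu$ mixed vertices and $\nu$ inner vertices, then $\mu\ge1$ and it has $\mu+2\nu-1$ edges.

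We claim that the edges of $G_T$ split into a spanning tree of $G_T$ and a spanning forest having exactly one mixed vertex in each component. These are the bases of two matroids, of ranks $\mu+\nu-1$ and $\nu$. The first is the graphic matroid of $G_T$. The second is the graphic matroid of $G_T$ with its mixed vertices identified.

By the matroid partition theorem [2], a set is a union of independent sets of two matroids if and only if each of its subsets $A$ satisfies $|A|\le\operatorname{rk}_1A+\operatorname{rk}_2A$. Both ranks are additive over the connected components of $A$, so let $A$ be connected, with $\mu_0$ mixed and $\nu_0$ inner vertices.

- If $\mu_0\ge1$, then $|A|\le\mu_0+2\nu_0-1$, because $T$ is a tree. This bound equals $\operatorname{rk}_1A+\operatorname{rk}_2A$.
- If $\mu_0=0$, then $|A|\le2\nu_0-2$ by (2). This bound also equals $\operatorname{rk}_1A+\operatorname{rk}_2A$.

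The number of edges of $G_T$ is the sum of the two ranks, so both independent sets are bases. This proves the claim.

Give the spanning tree of $G_T$ the colour of $T$, and give the forest the opposite colour. The red spanning trees are vertex-disjoint, and they contain the blocks of $\sigma$. They cover all vertices except the inner vertices of blue trees. The red forests attach each of those vertices to exactly one mixed vertex. So the red edges form a $\sigma$-grove, and likewise the blue edges form a $\sigma'$-grove. Both Theorem 1 and matroid partition run in polynomial time. □

For $m=1$, Theorem 3 is the plane case of the theorem on decomposition into two spanning trees.

## 5. Condensation

A *diagram* is a finite system of curves in the disc, with endpoints on the boundary and with only transversal double crossings. A *state* is a choice of one of the two smoothings at every crossing. The *opposite* $\bar s$ of a state $s$ makes the other choice everywhere.

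The medial diagram of a plane graph has a crossing on each edge, and an endpoint just before and just after each terminal. Its states correspond to spanning subgraphs: the curves of the state trace the boundary of a thickening of the subgraph. Groves correspond to states with no closed curve.

Suppose that the endpoints are labelled, in cyclic order, by the word

$$R^{a}\,y_1\,G^{b}\,y_2\,B^{c}\,y_3,\qquad a,b,c\ge0 .$$

Here $R,G,B$ are colours, and $a+b+c$ is odd. Call $y_1,y_2,y_3$ the *swing points*. For $\epsilon\in\{0,1\}^3$, give $y_i$ the colour of the class before it if $\epsilon_i=0$, and of the class after it if $\epsilon_i=1$. Write $\bar\epsilon$ for the complementary vector.

A state is *$\epsilon$-good* if it has no closed curve and no curve with both ends of the same colour. The curves must then be nested about the three changes of colour, so their pairing is determined. For a plane graph, let $Z_\epsilon$ be the set of subgraphs with $\epsilon$-good states. These are the tripartite groves whose generating functions Kenyon and Wilson [6] express as Pfaffians.

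**Theorem 4.** *For every plane graph and every such labelling, there is a bijection*

$$Z_{000}\times Z_{111}\ \longrightarrow\ (Z_{100}\times Z_{011})\ \sqcup\ (Z_{010}\times Z_{101})\ \sqcup\ (Z_{001}\times Z_{110})$$

*that preserves the multiset union of the two edge sets. It can be computed in polynomial time.*

**Proof:** Fix the multiset. An edge of multiplicity $0$ or $2$ has the same smoothing in both states, so we smooth it once and for all. At the remaining crossings the two states are opposite.

For a diagram $T$, let $D_\epsilon(T)$ be the set of $\epsilon$-good states $s$ for which $\bar s$ is $\bar\epsilon$-good. We construct a bijection

$$D_{000}(T)\to D_{100}(T)\sqcup D_{010}(T)\sqcup D_{001}(T)$$

by induction on the number of crossings. By cyclic symmetry, assume that $c\ge a,b$.

*Degenerate labellings.* If $c\ge a+b+3$, then $B$ covers more than half of the endpoints in at least one of the colourings $\epsilon,\bar\epsilon$. So all four sets are empty.

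If $c=a+b+1$, the same is true when $\epsilon_2\ne\epsilon_3$, so $D_{010}$ and $D_{001}$ are empty. When $\epsilon_2=\epsilon_3$, the colour $B$ covers exactly half of the endpoints, and goodness does not depend on $\epsilon_1$. Hence $D_{000}=D_{100}$, and we use the identity map.

In the remaining case $c\le a+b-1$, which forces $a,b,c\ge1$. We may assume that $T$ together with the boundary circle is connected, since otherwise every state has a closed curve. With $x$ crossings and $2m$ endpoints, there are $x+m+1$ faces and $4x+4m$ corners. Therefore

$$\sum_{\text{faces}}(4-\text{number of corners})=4. \tag{3}$$

*Small interior faces.* The moves in this case are those of [3]. Suppose that a face not touching the boundary has at most three corners. If two of its corners lie at one crossing, then one smoothing of that crossing cuts a piece off from the boundary, and all four sets are empty. So assume that the crossings are distinct.

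Call a corner *closed* in a state if the smoothing there separates the face from the face opposite, and *open* otherwise. If all the corners are closed, there is a closed curve. So each of $s,\bar s$ must have an open corner. If exactly one corner is open, the resulting connections do not depend on which one it is.

- With one corner, all four sets are empty.
- With two corners, $D_\epsilon(T)\cong\{1,2\}\times D_\epsilon(T')$, where $T'$ has one corner opened and the other closed.
- With three corners, one corner $j$ differs from the other two. Let $T_j$ be obtained by closing $j$, opening a second corner, and keeping the third as a crossing. Its two smoothings have the same connections as the two local states in which $j$ is exceptional. Thus $D_\epsilon(T)\cong\bigsqcup_{j}D_\epsilon(T_j)$.

These identifications hold for every $\epsilon$, so induction applies.

*Boundary faces.* Now suppose that there is no small interior face. A face with two corners joins two consecutive endpoints in both $s$ and $\bar s$. They have the same colour in at least one of the two colourings, so all four sets are empty.

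A face with three corners joins two consecutive endpoints in one of $s,\bar s$. So all four sets are empty unless one of these endpoints is a swing point.

In the remaining case, (3) gives at least four triangular faces, each adjacent to a swing point. Two of them must flank the same point $y_i$. Then $y_i$ and its two neighbours lead directly to one crossing.

In a good state, this crossing must join $y_i$ to its neighbour of the other colour. The fourth end of the crossing then receives the colour of $y_i$. The smoothings required by $\epsilon$ and $\bar\epsilon$ are opposite. Delete the crossing and the three endpoints, and make the fourth end the new swing point. This gives a diagram $T'$, with two of $a,b,c$ reduced by one, such that $D_\epsilon(T)\cong D_\epsilon(T')$ for every $\epsilon$. The induction is complete.

To compute the bijection, fix a rule for choosing faces. Follow the given state through the reductions, recording each choice, until the labelling is degenerate. Then undo the reductions. There is at most one step for each crossing. □

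We now identify these sets for the standard groves. In $\Delta_n$, list the corners counterclockwise as $(n,0,0)$, $(0,n,0)$, $(0,0,n)$, and take the swing points to be the endpoints just before the corners. Then $Z_{000}$ consists of the $\sigma_n$-groves, and $Z_{111}$ consists of the $\sigma_n'$-groves. A grove of order $0$ will mean a single vertex.

**Lemma 1.** *Let $n\ge3$. For each corner at which $\epsilon$ is $1$, delete from $\Delta_n$ the side that starts at that corner. There is a fixed set $X_\epsilon$ of edges such that $Z_\epsilon$ consists of the sets $X_\epsilon\cup F$, where $F$ is a standard grove of order $n-\epsilon_1-\epsilon_2-\epsilon_3$ on the remaining triangle.*

**Proof:** Suppose that $\epsilon$ is $1$ at $(0,n,0)$, and write $u_s=(0,n-s,s)$. The endpoints beside $u_0,\dots,u_{n-1}$ all have one colour. So these terminals lie in distinct trees, and none of them is isolated.

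The only possible edge at $u_0$ therefore leads to $(1,n-1,0)$. Inductively, the only possible edge at $u_s$ leads to $(1,n-s-1,s)$ for $s\le n-2$. If $\epsilon$ is also $1$ at $u_n$, the same argument on the next side shows that the only edge at $u_{n-1}$ leads to $u_n$. Otherwise $u_n$ is a singleton block, hence isolated, and the only edge at $u_{n-1}$ leads to $(1,0,n-1)$.

Thus all the edges meeting the deleted sides are forced. Follow the medial curves along these edges. Some of them join endpoints of different colours. The others reach the remaining triangle and give it the colouring $000$. So the whole state is $\epsilon$-good exactly when the rest of it is a standard grove. □

In particular, *a multiset $M$ of edges of $\Delta_n$ is the superposition of a standard grove of order $n$ and a standard grove of order $n-3$ on the interior vertices if and only if $M+X_{111}$ satisfies (2) with $\sigma=\sigma_n$.* This is the description of doubled groves requested in [1].

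Moreover, for $\epsilon=100,010,001$, the multiset $X_\epsilon+X_{\bar\epsilon}$ consists of $X_{111}$ and two of the three edges that cut off the corners of $\Delta_n$. After cancelling $X_{111}$, Theorem 4 becomes a condensation proof that standard groves satisfy the cube recurrence with edge variables. The two extra edges are the coefficients in that recurrence.

## 6. The main proof

We first construct the set in which our height functions take their values.

Draw each block of $\sigma$ as a polygon inscribed in the disc, allowing chords and single points. Let $C$ be the directed graph whose nodes are the complementary regions. It has one edge for each terminal $b_i$, from the region $g_{i-1}$ just before $b_i$ to the region $g_i$ just after it, where $g_m=g_0$. The edges of a block $p$ form a directed cycle $C_p$, which is a loop if $|p|=1$. Since the polygons separate the disc, these are the only cycles of $C$. Thus $C$ is a tree of cycles.

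Give the edge of $b_i\in p$ the length $\ell_i=1/|p|$. Each cycle then has length $1$, and each closed directed walk has integer length. Let $d(g,g')$ be the length of a shortest directed path from $g$ to $g'$.

Let $P$ be the set of pairs $(g,z)$ in which $g$ is a node and $z$ is congruent modulo $1$ to the length of a directed walk from $g_0$ to $g$. Partially order $P$ by

$$(g,z)\le(g',z')\iff z'-z\ge d(g,g').$$

Note that $z'-z-d(g,g')$ is always an integer. For an integer $k$, write $(g,z)+k=(g,z+k)$.

**Lemma 2.** *Every finite nonempty subset of $P$ has a least upper bound.*

**Proof:** Let the elements be $(q_\alpha,z_\alpha)$, and choose an upper bound $(g,z)$ with $z$ as small as possible. Let $(g',z')$ be another upper bound. If $g'=g$, then $z'\ge z$ and there is nothing to prove. Otherwise, let $K$ be the component of $C-g$ containing $g'$.

Call $\alpha$ *tight* if $z=z_\alpha+d(q_\alpha,g)$. If $\alpha$ is not tight, then $z\ge z_\alpha+d(q_\alpha,g)+1$.

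Suppose that some tight $\alpha$ has $q_\alpha\notin K$. Every path from $q_\alpha$ to $g'$ passes through $g$, so

$$z'\ge z_\alpha+d(q_\alpha,g)+d(g,g')=z+d(g,g'),$$

as required.

Suppose instead that $q_\alpha\in K$ for every tight $\alpha$. There is a unique edge from $K$ to $g$. Let it start at $w$ and have length $\ell$. For tight $\alpha$ we have $d(q_\alpha,w)=d(q_\alpha,g)-\ell$. For every other $\alpha$ we have $d(q_\alpha,w)\le d(q_\alpha,g)+1-\ell$. Thus $(w,z-\ell)$ is an upper bound, contrary to the choice of $z$. □

From now on, assume (1). If $m\ge2$, add a hyperedge $\{b_i,b_{i+1}\}$ of rank $0$ along each boundary arc. This changes neither the hypothesis nor the conclusion.

Let $\mathcal B$ be the incidence graph, drawn on the sphere, together with one more node $\infty$ outside the disc. Join $\infty$ to each terminal $b_i$ by an edge, called the *leg* of $b_i$. We treat $\infty$ as a hyperedge of rank $|\sigma|$, but we do not include it in the sums $r(S)$. The faces at $\infty$ are distinct. Call them $f_0,\dots,f_{m-1}$, with $f_m=f_0$, so that the leg of $b_i$ separates $f_{i-1}$ from $f_i$.

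The graph $\mathcal B$ is connected. Indeed, if $S$ were the vertex set of a component not containing $\infty$, then (1) would give

$$r(V)=r(S)+r(V-S)\le(|S|-1)+(|V-S|-|\sigma|),$$

which is too small.

Since $|V|=r(V)+|\sigma|$, we can choose integers $y_e$ on the edges of $\mathcal B$ that sum to $1$ at each vertex and to $r_t$ at each hyperedge, including $\infty$. To do so, solve for them on a spanning tree, starting from the leaves. The $y_e$ may be negative.

Orient the planar dual of $\mathcal B$ so that the arc crossing $e$ has the end of $e$ in $V$ on its left. Give this arc the weight $y_e$. The arcs around each node of $\mathcal B$ form a closed directed walk, so the dual is strongly connected. The leg of $b_i$ is crossed from $f_{i-1}$ to $f_i$.

Write $y_i$ for the weight of that leg. Put $z_0=0$ and $z_i=z_{i-1}+\ell_i-y_i$. Then $z_m=0$, because the $\ell_i$ and the $y_i$ both sum to $|\sigma|$. Set $h_i=(g_i,z_i)\in P$.

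**Lemma 3.** *There is a map $h$ from the faces of $\mathcal B$ to $P$ such that $h(f_i)=h_i$ for all $i$, and $h(f)\le h(f')+y_e$ whenever the arc crossing $e$ goes from $f$ to $f'$.*

**Proof:** Let $\gamma$ be a simple directed cycle of the dual. Let $S$ and $U$ be the sets of vertices and of hyperedges on its left. Every edge crossed by $\gamma$ has its vertex on the left. So $S$ is nonempty, every member of $U$ is contained in $S$, and

$$y(\gamma)=|S|-\sum_{t\in U}r_t .$$

If $\infty\notin U$, then (1) gives

$$y(\gamma)\ge|S|-r(S)\ge\lambda_\sigma(S). \tag{4}$$

If $\infty\in U$, then $S$ contains every terminal, and (1) gives $y(\gamma)\ge|S|-r(S)-|\sigma|\ge0$. There are therefore no negative cycles. Let $D(f,f')$ be the least weight of a directed walk from $f$ to $f'$.

We claim that

$$h_i\le h_j+D(f_i,f_j)\quad\text{for all } i,j. \tag{5}$$

By transitivity, it suffices to show that $h_i\le h_j+y(\gamma)$ when $\gamma$ is a simple path from $f_i$ to $f_j\ne f_i$ that visits no other face at $\infty$. If $\gamma$ is the arc across a leg, this follows from the definition of $z_j$.

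Otherwise, close $\gamma$ to a simple cycle by crossing the legs of the cyclic interval $I=\{b_{j+1},\dots,b_i\}$. This cycle has $I$ on its left and $\infty$ on its right. Write $\ell(I)$ for the sum of the lengths associated with $I$. The legs of $I$ have total weight $\ell(I)-z_i+z_j$, so (4) gives

$$y(\gamma)+z_j-z_i\ge\lambda_\sigma(I)-\ell(I).$$

The cycles $C_p$ of the blocks meeting $I$ have total length $\lambda_\sigma(I)$. Remove from them the edges of $I$, which form a walk from $g_j$ to $g_i$. By comparing indegrees and outdegrees, we see that the remaining edges contain a directed path from $g_i$ to $g_j$. Hence $d(g_i,g_j)\le\lambda_\sigma(I)-\ell(I)$, which proves (5).

Using Lemma 2, define

$$h(f)=\bigvee_i\bigl(h_i-D(f_i,f)\bigr).$$

By (5), we have $h(f_j)=h_j$. If the arc crossing $e$ goes from $f$ to $f'$, then $D(f_i,f')\le D(f_i,f)+y_e$. Thus $h(f')+y_e$ is an upper bound for all the elements whose join is $h(f)$. □

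**Proof of Theorem 1:** Write $h(f)=(g(f),z(f))$. For the arc from $f$ to $f'$ crossing $e$, put

$$x_e=z(f')+y_e-z(f).$$

Then $x_e-d(g(f),g(f'))$ is a nonnegative integer. The $z$-terms cancel around each node of $\mathcal B$. So the $x_e$ sum to $1$ at each vertex and to $r_t$ at each hyperedge $t$. On the leg of $b_i$ we have $x_e=\ell_i$. Call $e$ *moving* if $g(f)\ne g(f')$.

*Labelling the vertices.* As $f$ goes around a vertex $v$, the nodes $g(f)$ are joined by shortest paths into a closed walk of length at most $1$. There are two possibilities.

- No edge at $v$ is moving. Then one edge at $v$ has $x_e=1$, and the others have $x_e=0$.
- The walk goes exactly once around some cycle $C_p$. We then give $v$ the *label* $p$. Each moving edge at $v$ has $x_e=d(g(f),g(f'))>0$, and every other edge at $v$ has $x_e=0$.

A terminal in a block $p$ with $|p|\ge2$ has label $p$, because of its leg. At a terminal forming a singleton block, every edge other than the leg has $x_e=0$.

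*Dividing the hyperedges.* Fix a hyperedge $t\ne\infty$. We partition the edges at $t$ with $x_e>0$ into *pieces*. Each such edge that is not moving forms a piece by itself.

The moving edges, in cyclic order, form a closed sequence of steps between nodes of $C$. Each step stays within one cycle. Remove a shortest nonempty run of consecutive steps that returns to its starting node, and call it a piece. Repeat until no steps remain.

The pieces are mutually noncrossing, since each is consecutive at the time of its removal. A removed run visits no node twice before closing up. Since $C$ is a tree of cycles, the run stays on a single $C_p$, and all its vertices have label $p$.

The sum of $x_e$ over any piece is a positive integer, which we call its *rank*. For a run, this holds because the sum is the length of a closed directed walk. The ranks of the pieces of $t$ add up to $r_t$. We regard each piece as a set of vertices of $t$.

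*Connecting each block.* Let $\Gamma$ be the bipartite graph joining each piece to its vertices, with the positive weights $x_e$. The total weight in $\Gamma$ is $1$ at a nonterminal vertex, and $1-\ell_i$ at $b_i$. A component of $\Gamma$ either has only one vertex of $V$, or has all its vertices labelled alike. So its terminals belong to a single block $p$. If there are $j$ of them, then the component satisfies

$$\#\text{vertices}-\text{total rank}=j/|p| .$$

The left side is an integer, so $j=0$ or $j=|p|$. Consequently each block $p$ lies in one component $\Gamma_p$. That component contains no other terminals, and its number of vertices exceeds its total rank by one. In every other component the two numbers are equal.

For a set $U$ of pieces, let $N(U)$ be the union of their vertex sets. Adding weights gives $\operatorname{rank}U\le|N(U)|$. Moreover,

$$\operatorname{rank}U<|N(U)|\quad\text{if } U \text{ is a nonempty set of pieces of }\Gamma_p. \tag{6}$$

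Indeed, equality would mean that each vertex of $N(U)$ is a nonterminal with all its weight on $U$. Then $U$ and $N(U)$ would make up the whole of $\Gamma_p$, although $\Gamma_p$ contains a terminal.

Choose one terminal in each block as a *root*. Apply Hall's theorem in each component of $\Gamma$, with each piece repeated as many times as its rank. By (6), the roots may be left out. We obtain an assignment of every nonroot vertex $v$ to a piece $\pi(v)$ containing it, such that each piece receives exactly its rank.

*Growing the forest.* Start with every hyperedge partitioned into singletons, and call the roots *reached*. We attach the other vertices one at a time. A vertex that is not yet reached will always be a singleton in every hyperedge.

In the first stage, suppose that $v\in\Gamma_p$ is not reached and that $\pi(v)$ contains a reached vertex. Let $u$ be the first reached vertex after $v$ in the cyclic order on $\pi(v)$. In the hyperedge containing this piece, add $v$ to the part of $u$, and declare $v$ reached.

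All vertices of the piece between $v$ and $u$ are singletons, so no crossing is created within the piece. Different pieces do not cross, so the partition of the hyperedge remains noncrossing.

This stage continues until all of each $\Gamma_p$ is reached. For if it stopped with a nonempty set $S$ of unreached vertices in $\Gamma_p$, then $U=\pi(S)$ would satisfy $N(U)\subseteq S$ and $\operatorname{rank}U\ge|S|$, contrary to (6). At the end of the stage, the vertices of each $\Gamma_p$ form one tree. In particular, each block of $\sigma$ lies in a tree of its own.

In the second stage, use the same rule for the remaining vertices, with the whole hyperedge containing $\pi(v)$ in place of $\pi(v)$. Again no crossing is created. If this stage stopped with a nonempty set $S$ of unreached vertices, then every vertex of $S$ would be assigned to a hyperedge contained in $S$. This would give $r(S)\ge|S|$, contrary to (1).

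Every step attaches one new vertex to an existing tree, so the result is a $\sigma$-grove. The rank at $t$ is the number of vertices assigned to pieces of $t$, which is $r_t$.

Finally, the construction uses only shortest paths, bipartite matching, and the joins of Lemma 2. Each join is found by minimizing $\max_\alpha(z_\alpha+d(q_\alpha,g))$ over the nodes $g$. So the construction takes polynomial time. On an arbitrary input, we run it and check the output. It produces the required grove if and only if one exists. □

## 7. Further questions

Theorem 2 describes the integer points of the convex hull of the alternating-sign triangles, but it does not describe the facets. For $n=4$, the array with $\tfrac12$ at the three corners and at the centre, and $0$ elsewhere, satisfies the linear conditions of that theorem. It is not in the convex hull, because an alternating-sign triangle of order $4$ has at most one nonzero corner. We have not determined the missing inequalities, which appear to resemble the odd-set inequalities for nonbipartite matchings. Nor have we found a formula for the number of alternating-sign triangles.

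The proof of Theorem 3 uses the Kreweras complement to ensure that neighbouring trees have different colours. For which other pairs of partitions are the counting conditions sufficient? Is there a version for three or more groves?

Theorems 1, 3 and 4 hold for all plane hypergraphs or graphs, but we have translated them into statements about the cube recurrence only for the standard initial conditions. It would be interesting to carry out the translation for the Gale–Robinson initial conditions, and so obtain explicit condensation bijections for the Somos-6 and Somos-7 recurrences.

## References

1. G. D. Carroll and D. Speyer, The cube recurrence, *Electron. J. Combin.* 11 (2004), R73.
2. J. Edmonds and D. R. Fulkerson, Transversals and matroid partition, *J. Res. Nat. Bur. Standards* 69B (1965), 147–153.
3. Y. Gao, T. Lam and Z. Xu, Electrical networks and the grove algebra, arXiv:2208.12798.
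4. T. Kálmán, A version of Tutte's polynomial for hypergraphs, *Adv. Math.* 244 (2013), 823–873.
5. R. Kenyon, Determinantal spanning forests on planar graphs, arXiv:1702.03802.
6. R. W. Kenyon and D. B. Wilson, Combinatorics of tripartite boundary connections for trees and dimers, arXiv:0811.1766.
7. G. Kreweras, Sur les partitions non croisées d'un cycle, *Discrete Math.* 1 (1972), 333–350.
8. E. H. Kuo, Applications of graphical condensation for enumerating matchings and tilings, *Theoret. Comput. Sci.* 319 (2004), 29–57.
9. T. Lam, Cyclic Demazure modules and positroid varieties, arXiv:1809.04965.
10. L. Lovász, A generalization of Kőnig's theorem, *Acta Math. Acad. Sci. Hungar.* 21 (1970), 443–446.
11. C. St. J. A. Nash-Williams, Edge-disjoint spanning trees of finite graphs, *J. London Math. Soc.* 36 (1961), 445–450.
12. S. Nguyen, Characterizing alternating sign triangles, arXiv:2105.03969.
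13. S. Nguyen, Connectivity of alternating sign triangles, arXiv:2108.00420.
14. T. K. Petersen and D. Speyer, An arctic circle theorem for groves, arXiv:math/0407171.
15. A. Postnikov, Permutohedra, associahedra, and beyond, *Int. Math. Res. Not.* (2009), 1026–1106.
16. J. Propp, The many faces of alternating-sign matrices, *Discrete Math. Theor. Comput. Sci. Proc.* AA (2001), 43–58.
17. D. P. Robbins and H. Rumsey, Determinants and alternating sign matrices, *Adv. Math.* 62 (1986), 169–184.
18. N. Robertson and P. D. Seymour, Graph minors VI: Disjoint paths across a disc, *J. Combin. Theory Ser. B* 41 (1986), 115–138.
19. A. Schrijver, Finding $k$ disjoint paths in a directed planar graph, *SIAM J. Comput.* 23 (1994), 780–788.
20. W. P. Thurston, Conway's tiling groups, *Amer. Math. Monthly* 97 (1990), 757–773.
21. W. T. Tutte, On the problem of decomposing a graph into $n$ connected factors, *J. London Math. Soc.* 36 (1961), 221–230.
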